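\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\KKK}{{\mathscr{K}}}
\newcommand{\LLL}{{\mathscr{L}}}
\newcommand{\NNN}{{\mathscr{N}}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\ad}{\mathrm{a}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
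\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title[Jordan property for compact complex surfaces]{A short proof of the Jordan property for compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Shramov proved that the birational automorphism group of a compact complex surface fails to be Jordan exactly when the surface is birational to the product of an elliptic curve and a line, and that its finite subgroups need only a bounded number of generators. We give a short proof of this theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A very large group may have only finite subgroups that are close to being abelian. For $\GL_n(\CC)$ this is a theorem of C.\,Jordan, whose name is now attached to the general phenomenon.

\begin{definition}[{\cite[Definition~2.1]{Popov}}]
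A group is \emph{Jordan} if each of its finite subgroups has a normal abelian subgroup whose index is bounded independently of the finite subgroup.
\end{definition}

Among the groups $\Bir(X)$ of birational (that is, bimeromorphic) automorphisms of surfaces, some are Jordan and some are not. The basic examples are due to J.-P.\,Serre and Yu.\,Zarhin.

\begin{theorem}[{\cite[Theorem~5.3]{Serre2009}}]\label{theorem:Serre}
Each finite subgroup of $\Bir(\PP^2)$ has a normal abelian subgroup of rank at most $2$ whose index is bounded by an absolute constant.
\end{theorem}

\begin{theorem}[{\cite{Zarhin}}]\label{theorem:Zarhin}
For an elliptic curve $E$, the group $\Bir(E\times\PP^1)$ is not Jordan.
\end{theorem}

V.\,Popov showed in \cite[Theorem~2.32]{Popov} that projective surfaces provide no further exceptions. Yu.\,Prokhorov and C.\,Shramov then removed the projectivity assumption.

\begin{theorem}[{\cite[Theorem~1.7]{PS}}]\label{theorem:main}
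For a connected compact complex surface $X$, the group $\Bir(X)$ is Jordan if and only if there is no elliptic curve $E$ such that $X$ is birational to $E\times\PP^1$. In all cases there is a number $R=R(X)$ such that each finite subgroup of $\Bir(X)$ can be generated by $R$ elements.
\end{theorem}

The proof in \cite{PS} has a separate argument for nearly every class of minimal surfaces. Inoue surfaces and primary Kodaira surfaces take up a second paper \cite{PS-IK}, and the bound on the number of generators is imported from the theory of smooth group actions.

There are several related results. S.\,Meng and D.-Q.\,Zhang \cite{MZ} established the Jordan property for automorphism groups of projective varieties. This was extended to compact K\"ahler manifolds by J.\,H.\,Kim \cite{Kim}, and to Fujiki's class $\mathcal{C}$ by S.\,Meng, F.\,Perroni, and D.-Q.\,Zhang \cite{MPZ}. These theorems do not apply to non-K\"ahler surfaces. J.\,Jia \cite{Jia} studied torsion groups of automorphisms of surfaces, again class by class. I.\,Mundet i Riera and C.\,S\'aez-Calvo \cite{MS} proved that the automorphism group of any closed almost complex $4$-manifold is Jordan. Their argument avoids the classification of surfaces, but it is much longer and depends on the classification of finite simple groups.

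The purpose of this note is to give a simpler proof of Theorem~\ref{theorem:main}. Its core is the following statement, which yields both assertions at once.

\begin{theorem}\label{theorem:minimal}
Let $X$ be a minimal compact complex surface that is neither rational nor ruled. Then there is a number $J=J(X)$ such that each finite subgroup of $\Aut(X)$ has an abelian subgroup of index at most $J$ generated by at most four elements.
\end{theorem}

The note is arranged as follows. Two elementary lemmas on groups are proved in \S\ref{section:Jordan}, and the facts we need about surfaces are listed in \S\ref{section:minimal}. Groups with an invariant curve are treated in \S\ref{section:curves}, and groups whose elements have isolated fixed points in \S\ref{section:isolated}. In \S\ref{section:proofs} we check that nothing else is needed.

In outline, a group that preserves a curve is controlled by the normal bundle of the curve. This disposes of properly elliptic surfaces and of all surfaces of class~VII with a curve, so Hopf surfaces need no discussion of their own. What remains reduces to surfaces with trivial canonical bundle or without curves. There every non-trivial homologically trivial automorphism of finite order has exactly $\chit(X)$ fixed points. If $\chit(X)>0$, a count of orbits finds a short one (Lemma~\ref{lemma:count}). If $\chit(X)=0$, triviality of the action on \emph{integral} homology forces the group to have an abelian subgroup of index at most $2$ (Lemmas~\ref{lemma:semidirect} and~\ref{lemma:free}). This last observation replaces all the group theory and number theory of \cite{PS-IK}.

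As in \cite{PS}, we rely on Theorems~\ref{theorem:Serre} and~\ref{theorem:Zarhin} and on the classification of surfaces, including Bogomolov's theorem. No other result on the Jordan property enters the proof, not even that of \cite{Popov}. Several ideas, however, are borrowed. The normal bundle is used for the same purpose in \cite{MS}, \cite{MPZ}, and \cite[\S4]{Jia}. Lemma~\ref{lemma:curve} is a form of the lemma in \cite[\S4]{Jia}, with an elementary proof and with a bound that stays uniform when the curve moves. Combining the Lefschetz formula with a count of non-free orbits is the method of \cite{Riera} and \cite[\S5]{PS}; our point is that the count needs no information about the stabilizers. The idea of looking at the fundamental group of the quotient surface comes from \cite{PS-IK}. Ruled surfaces are handled as in \cite{Popov} and \cite{PS}.

\section{Jordan property}\label{section:Jordan}

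This section contains all the group theory that we use.

\begin{definition}
A finite group is \emph{$J$-good} if it has an abelian subgroup of index at most $J$ generated by at most four elements.
\end{definition}

A quotient of a $J$-good group is $J$-good, and a group with a $J$-good subgroup of index at most $k$ is $kJ$-good. A $J$-good group has a normal abelian subgroup of index at most $J!$ and can be generated by $J+4$ elements.

The next two facts are classical; see \cite[\S4.4]{Springer} and \cite[Theorem~1]{Serre2007}.

\begin{theorem}\label{theorem:classical}
\textup{(i) (Klein)} A finite subgroup of $\PGL_2$ over a field of characteristic zero is cyclic, dihedral, $\mathfrak{A}_4$, $\mathfrak{S}_4$, or $\mathfrak{A}_5$. Thus it is generated by two elements and has a cyclic subgroup of index at most $12$.

\textup{(ii) (Minkowski)} For a finitely generated abelian group $H$, the orders of finite subgroups of $\Aut(H)$ are bounded.
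\end{theorem}

Assertion (ii) is usually stated for free $H$. The general case follows because the map $\Aut(H)\to\Aut(H/\text{torsion})$ has finite kernel.

For $n=2$ the count below is the one that classifies finite rotation groups. Actions of this kind are known as actions of finite type, see \cite{Franchi}.

\begin{lemma}\label{lemma:count}
For each $n\ge1$ there is a number $b(n)$ with the following property. If a finite group $G$ acts on a non-empty set so that every $g\neq1$ has exactly $n$ fixed points, then $G$ has an orbit of length at most $b(n)$.
\end{lemma}

\begin{proof}
It suffices to bound $|G|$ for those actions whose orbits all have more than $n$ points. Only finitely many orbits have non-trivial stabilizers; let $m_1,\dots,m_k\ge2$ be the orders of these stabilizers, one for each orbit. Counting the pairs $(g,P)$ with $g\ne1$ and $g(P)=P$, we get
\[
\sum_{i=1}^k\frac{|G|}{m_i}(m_i-1)=n(|G|-1).
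\]
Each summand is at least $|G|/2$, so $k\le 2n$. Rewrite the equality as
\begin{equation}\label{eq:count}
\sum_{i=1}^k\frac1{m_i}=k-n+\frac n{|G|}.
\end{equation}
Suppose that there is a sequence of such actions with $|G|\to\infty$. After passing to a subsequence, $k$ is constant and each $m_i$ either is constant or tends to infinity. Let $I$ be the set of indices of the second kind. In the limit \eqref{eq:count} becomes $\sum_{i\notin I}1/m_i=k-n$. Subtracting this from \eqref{eq:count} gives $\sum_{i\in I}|G|/m_i=n$. So $I\neq\varnothing$, and the orbits indexed by $I$ have at most $n$ points, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:semidirect}
Let $\Gamma=A\rtimes\ZZ$, where $A$ is a free abelian group of finite rank, and let $r$ be the rank of $\Gamma/[\Gamma,\Gamma]$. Let $\Pi\subset\Gamma$ be a normal subgroup of finite index such that $[\Gamma,\Pi]=[\Pi,\Pi]$. Then $\Gamma/\Pi$ is abelian and can be generated by $r$ elements.
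\end{lemma}

\begin{proof}
Let $s$ generate the factor $\ZZ$, and let $\sigma$ be the automorphism of $A$ given by conjugation by $s$. Write $A$ additively and put $A_0=\Pi\cap A$. The group $\Pi$ is generated by $A_0$ and an element $t$ congruent to $s^m$ modulo $A$ for some $m\ge1$. This element acts on $A$ as $\tau=\sigma^m$, so $[\Pi,\Pi]=(\tau-1)A_0$. The commutators of $t$ with $A$ and of $s$ with $A_0$ lie in $[\Gamma,\Pi]$. Hence
\[
(\tau-1)A\subset(\tau-1)A_0,\qquad (\sigma-1)A_0\subset(\tau-1)A_0.
\]
The first inclusion says that $A=A_0+\Ker(\tau-1)$. Since $A_0$ has finite index in $A$, the second gives $\rk(\sigma-1)\le\rk(\tau-1)$. But $\Ker(\sigma-1)\subset\Ker(\tau-1)$, so these kernels coincide in $A\otimes\QQ$, and therefore in $A$. Thus $\Gamma/\Pi$ is a quotient of the group $\Ker(\sigma-1)\times\langle s\rangle$. This group is free abelian of rank $r$, because $\Gamma/[\Gamma,\Gamma]\cong A/(\sigma-1)A\oplus\ZZ$.
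\end{proof}

\section{Minimal surfaces}\label{section:minimal}

Here we state what we need from the classification. A \emph{surface} will mean a connected compact complex manifold of dimension $2$, and all curves are compact. We write $\KKK_X$, $\varkappa(X)$, $\ad(X)$, $\bb_i(X)$, and $\chit(X)$ for the canonical bundle, the Kodaira dimension, the algebraic dimension, the Betti numbers, and the Euler characteristic of $X$. Every surface is birational to a \emph{minimal} one, that is, to one without $(-1)$-curves.

\begin{theorem}[{see \cite[Chapter~VI and \S V.12]{BHPV}}]\label{theorem:classification}
A minimal surface $X$ that is neither rational nor ruled satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $\varkappa(X)=2$. Then $\Aut(X)$ is finite \cite[Corollary~14.3]{Ueno}.
\item[(ii)] $\varkappa(X)=1$. Then a pluricanonical system defines an elliptic fibration $\phi\colon X\to B$ over a smooth curve, and $\KKK_X^{\otimes m}\cong\phi^*\LLL$ for some $m>0$ and some line bundle $\LLL$ of positive degree.
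\item[(iii)] $\varkappa(X)=0$. Then $\KKK_X$ has finite order. If it is trivial, then $X$ is a torus, a primary Kodaira surface, or a K3 surface; in the last case $\chit(X)=24$.
\item[(iv)] $X$ is of class VII. Then $\bb_1(X)=1$ and $\ad(X)\le1$.
\end{itemize}
If $\ad(X)=0$, then either $\KKK_X$ is trivial or $X$ is of class VII.
\end{theorem}

\begin{theorem}[{\cite[Theorem~IV.8.2, Proposition~VI.5.1]{BHPV}}]\label{theorem:algebraic-dimension}
A surface with $\ad(X)=0$ has only finitely many irreducible curves. If $\ad(X)=1$, then the algebraic reduction is an $\Aut(X)$-equivariant elliptic fibration of $X$ over a smooth curve.
\end{theorem}

\begin{theorem}[{\cite{Inoue}, \cite{Bogomolov}, \cite{LYZ}, \cite{Teleman}}]\label{theorem:Bogomolov}
A surface of class VII with $\bb_2=0$ and without curves is an Inoue surface of type $S_M$, $S^{(+)}$, or $S^{(-)}$.
\end{theorem}

We use Theorem~\ref{theorem:Bogomolov} only through the following consequence.

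\begin{corollary}\label{corollary:pi1}
Let $Y$ be a surface with $\chit(Y)=0$ that has trivial canonical bundle or has no curves, and put $\Gamma=\pi_1(Y)$. Then either $\Gamma\cong\ZZ^3\rtimes\ZZ$, or $\bb_1(Y)=1$ and there is a normal subgroup $\Delta\cong\ZZ$ with $\Gamma/\Delta\cong\ZZ^2\rtimes\ZZ$.
\end{corollary}

\begin{proof}
The surface $Y$ is minimal. If $\KKK_Y$ is non-trivial, then $Y$ has no curves, so $\ad(Y)=0$ and $Y$ is of class VII with $\bb_2(Y)=\chit(Y)=0$. Thus $Y$ is a torus, a primary Kodaira surface, or an Inoue surface.

For a torus, $\Gamma\cong\ZZ^4$. A primary Kodaira surface is a principal elliptic bundle over an elliptic curve \cite[\S V.5]{BHPV}, so $\Gamma$ is a central extension of $\ZZ^2$ by $\ZZ^2$. The preimage of $\ZZ\times\{0\}$ is then a normal subgroup isomorphic to $\ZZ^3$ with quotient $\ZZ$. Inoue surfaces have $\bb_1=1$, and their fundamental groups are given in their construction \cite[\S\S2--4]{Inoue}. For type $S_M$ one has $\Gamma\cong\ZZ^3\rtimes\ZZ$. For types $S^{(\pm)}$ one has $\Gamma\cong H\rtimes\ZZ$, where the center $\Delta$ of $H$ is infinite cyclic and $H/\Delta\cong\ZZ^2$.
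\end{proof}

The passage from birational to biregular maps is standard (cf. \cite[\S III.4]{BHPV} and \cite[\S3]{PS}); we recall the argument.

\begin{proposition}\label{proposition:Bir}
If a minimal surface $X$ is neither rational nor ruled, then $\Bir(X)=\Aut(X)$.
\end{proposition}

\begin{proof}
Suppose that $\KKK_X\cdot C<0$ for an irreducible curve $C$. Adjunction and minimality give $C^2\ge0$, so $\OOO_X(nC)\otimes\KKK_X^{-1}$ has positive square for $n\gg0$. Then $X$ is projective \cite[Theorem~IV.6.2]{BHPV}, and hence rational or ruled \cite[Theorem~VI.2.1]{BHPV}. So $\KKK_X\cdot C\ge0$ for all curves $C$.

Write a birational automorphism as $f\circ g^{-1}$, where $f,g\colon W\to X$ are compositions of blow ups of points and their number is the least possible. If $g$ is not an isomorphism, let $F\subset W$ be a $(-1)$-curve contracted by $g$. By the choice of $W$, it is not contracted by $f$. We have $\KKK_W\cong f^*\KKK_X\otimes\OOO_W(D)$ with $D$ effective and $f$-exceptional, whence $-1=\KKK_W\cdot F\ge0$. This is absurd, so every birational automorphism is holomorphic, and so is its inverse.
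\end{proof}

\section{Invariant points and curves}\label{section:curves}

This section deals with a finite group $G\subset\Aut(X)$ that has a short orbit or an invariant curve on a surface $X$.

By H.\,Cartan's lemma \cite{Cartan}, the stabilizer $G_P$ of a point $P$ acts linearly in suitable coordinates centered at $P$. Hence $G_P$ embeds into $\GL(T_PX)$. Also, the fixed locus of $g\in G_P$ is a closed complex submanifold whose tangent space at $P$ is $\Ker(d_Pg-1)$.

\begin{lemma}\label{lemma:point}
If $G$ has an orbit of length at most $k$ on $X$, then $G$ is $12k$-good.
\end{lemma}

\begin{proof}
Let $P$ be a point of the orbit. The image of $G_P\subset\GL_2(\CC)$ in $\PGL_2(\CC)$ has a cyclic subgroup of index at most $12$. Its preimage in $G_P$ is generated by scalars and one more matrix. So this preimage is abelian and is generated by two elements.
\end{proof}

\begin{lemma}\label{lemma:orbit-on-curve}
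Let a finite group act on a smooth irreducible curve $C$ of genus $p$. If $p=1$, assume that it preserves the isomorphism class of a line bundle $\LLL$ of degree $d\neq0$. Then there is an orbit of length at most $12$, $d^2$, or $84(p-1)$, according as $p=0$, $p=1$, or $p\ge2$.
\end{lemma}

\begin{proof}
For $p=0$ use Theorem~\ref{theorem:classical}(i) and the fact that a cyclic group has a fixed point on $\PP^1$. For $p=1$ the points $P$ with $\OOO_C(dP)\cong\LLL$ form an invariant set of $d^2$ elements. For $p\ge2$ use the Hurwitz bound on $|\Aut(C)|$.
\end{proof}

\begin{lemma}[{cf. \cite[\S4]{Jia}}]\label{lemma:curve}
If $G$ preserves an irreducible curve $C\subset X$, then $G$ is $J$-good for a number $J$ that depends only on $C^2$ and on the arithmetic genus $p$ of $C$.
\end{lemma}

\begin{proof}
If $C$ is singular, then $G$ permutes its at most $p$ singular points, and Lemma~\ref{lemma:point} applies. Let $C$ be smooth. Then $G$ acts on its normal bundle $\NNN$, which has degree $C^2$. By Lemmas~\ref{lemma:orbit-on-curve} and~\ref{lemma:point} we may assume that $C=\CC/\Lambda$ is elliptic and $\deg\NNN=0$.

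The action on $\NNN$ is faithful. Indeed, an element of its kernel fixes every point $P\in C$, and its differential at $P$ is unipotent and of finite order, hence trivial. As $\deg\NNN=0$, we can write $\NNN=(\CC\times\CC)/\Lambda$, where $\lambda\in\Lambda$ acts by $(z,w)\mapsto(z+\lambda,\rho(\lambda)w)$ for a character $\rho\colon\Lambda\to\CC^*$. The subgroup $G'\subset G$ acting on $C$ by translations has index at most $6$. Each of its elements lifts to a map
\[
(z,w)\longmapsto(z+a,\,f(z)w)
\]
commuting with $\Lambda$. The holomorphic function $f$ is then $\Lambda$-periodic, and so it is constant. Thus $G'$ embeds into $(\CC\times\CC^*)/\Lambda$. This is a connected abelian real Lie group of dimension $4$, so its finite subgroups are generated by at most four elements. Hence $G$ is $6$-good.
\end{proof}

\begin{corollary}\label{corollary:curves}
Theorem~\ref{theorem:minimal} holds if $\varkappa(X)=1$, and also if $X$ is of class VII and contains a curve.
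\end{corollary}

\begin{proof}
If $\ad(X)=0$, then $G$ permutes the finite non-empty set of irreducible curves on $X$. Apply Lemma~\ref{lemma:curve} to the stabilizer of one of them.

Otherwise there is an $\Aut(X)$-equivariant elliptic fibration $\phi\colon X\to B$. If $\varkappa(X)=1$, it is the pluricanonical fibration, and the class of the line bundle $\LLL\cong\phi_*\KKK_X^{\otimes m}$ of positive degree is invariant. If $X$ is of class VII, it is the algebraic reduction, and $B\cong\PP^1$ because $\bb_1(B)\le\bb_1(X)=1$. In both cases Lemma~\ref{lemma:orbit-on-curve} shows that a subgroup of $G$ of bounded index preserves a fiber. All but finitely many fibers are smooth elliptic curves with self-intersection $0$. Hence the number of components of a fiber, their arithmetic genera, and their self-intersections take finitely many values. It remains to apply Lemma~\ref{lemma:curve} to the stabilizer of a component of the invariant fiber.
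\end{proof}

\section{Isolated fixed points}\label{section:isolated}

Throughout this section $X$ is a surface that has trivial canonical bundle or has no curves, and $G\subset\Aut(X)$ is a finite group acting trivially on $H_*(X,\ZZ)$.

If $\KKK_X$ is trivial, then a nowhere vanishing holomorphic $2$-form $\omega$ is $G$-invariant. Indeed, $G$ multiplies $\omega$ by constants and fixes its class in $H^2(X,\CC)$, and this class is non-zero since $\int_X\omega\wedge\bar\omega>0$.

\begin{lemma}\label{lemma:Lefschetz}
Every element $g\neq1$ of $G$ has exactly $\chit(X)$ fixed points.
\end{lemma}

\begin{proof}
Let $g(P)=P$, so that $d_Pg$ is diagonalizable and different from the identity. We claim that $1$ is not an eigenvalue of $d_Pg$. If $\KKK_X$ is trivial, this is because $g^*\omega=\omega$ gives $\det d_Pg=1$. If $X$ has no curves, this is because otherwise the component of the fixed locus through $P$ would be a curve. So all fixed points are non-degenerate, and each has index $+1$ since $g$ is holomorphic. Their number is therefore the Lefschetz number of $g$, which is $\chit(X)$.
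\end{proof}

\begin{lemma}\label{lemma:free}
If $\chit(X)=0$, then $G$ is $2$-good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:Lefschetz} the action is free, so $Y=X/G$ is a surface with $\chit(Y)=0$. If $X$ has no curves, then neither has $Y$. If $\KKK_X$ is trivial, then $\omega$ descends to $Y$ and trivializes $\KKK_Y$. So Corollary~\ref{corollary:pi1} applies to $\Gamma=\pi_1(Y)$.

We have $G\cong\Gamma/\Pi$, where $\Pi=\pi_1(X)$. The action of $G$ on $H_1(X,\ZZ)=\Pi/[\Pi,\Pi]$ is induced by conjugation in $\Gamma$. Since this action is trivial, one has
\begin{equation}\label{eq:commutators}
[\Gamma,\Pi]=[\Pi,\Pi].
\end{equation}
If $\Gamma\cong\ZZ^3\rtimes\ZZ$, then $G$ is $1$-good by Lemma~\ref{lemma:semidirect}.

In the other case \eqref{eq:commutators} passes to the images in $\Gamma/\Delta\cong\ZZ^2\rtimes\ZZ$. The abelianization of this group has rank $1$, because $\bb_1(Y)=1$. By Lemma~\ref{lemma:semidirect} the group $\Gamma/\Pi\Delta$ is generated by the image of a single element $\gamma\in\Gamma$. Since $\Delta\cong\ZZ$ is normal, it commutes with $\gamma^2$. So the images of $\Delta$ and $\gamma^2$ generate an abelian subgroup of index at most $2$ in $G$.
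\end{proof}

\begin{corollary}\label{corollary:isolated}
Theorem~\ref{theorem:minimal} holds if $X$ has trivial canonical bundle or has no curves.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:classical}(ii), any finite subgroup of $\Aut(X)$ has a subgroup $G$ of bounded index that acts trivially on $H_*(X,\ZZ)$. We may assume that $G\neq\{1\}$, so that $n=\chit(X)\ge0$ by Lemma~\ref{lemma:Lefschetz}. If $n>0$, then $G$ is $12b(n)$-good by Lemmas~\ref{lemma:Lefschetz}, \ref{lemma:count}, and~\ref{lemma:point}. If $n=0$, then $G$ is $2$-good by Lemma~\ref{lemma:free}.
\end{proof}

\section{Proofs of the main results}\label{section:proofs}

We now put the pieces together.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:minimal}}]
Consider the cases of Theorem~\ref{theorem:classification}. If $\varkappa(X)=2$, then $\Aut(X)$ is finite. Surfaces with $\varkappa(X)=1$ and surfaces of class VII are covered by Corollaries~\ref{corollary:curves} and~\ref{corollary:isolated}.

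Let $\varkappa(X)=0$. Let $m$ be the order of $\KKK_X$, and let $\theta$ be a nowhere vanishing section of $\KKK_X^{\otimes m}$. The $m$-th roots of $\theta$ form a connected unramified cover $X'$ of $X$ inside the total space of $\KKK_X$, and $\KKK_{X'}$ is trivial. An automorphism of $X$ multiplies $\theta$ by a constant, so a scalar multiple of its action on $\KKK_X$ preserves $X'$. Thus every automorphism lifts to $X'$. The lifts of all elements of a finite group $G\subset\Aut(X)$ form a finite subgroup of $\Aut(X')$ that maps onto $G$. So the assertion follows from Corollary~\ref{corollary:isolated} applied to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
Both assertions depend only on the birational class of $X$, so let $X$ be minimal. If $X$ is neither rational nor ruled, then $\Bir(X)=\Aut(X)$ by Proposition~\ref{proposition:Bir}. By Theorem~\ref{theorem:minimal} this group is Jordan, and one can take $R=J+4$. If $X$ is rational, then the Jordan property and the bound on the number of generators both follow from Theorem~\ref{theorem:Serre}.

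In the remaining case $X$ is birational to $B\times\PP^1$, where $B$ is a curve of genus $p\ge1$. No rational curve dominates $B$, so birational automorphisms respect the projection to $B$. This gives an exact sequence
\[
1\longrightarrow\PGL_2\big(\CC(B)\big)\longrightarrow\Bir(X)\longrightarrow\Aut(B).
\]
If $p\ge2$, then $\Aut(B)$ is finite, and all finite subgroups of $\Bir(X)$ are $12|\Aut(B)|$-good by Theorem~\ref{theorem:classical}(i). If $p=1$, then $\Bir(X)$ is not Jordan by Theorem~\ref{theorem:Zarhin}. In this case a finite subgroup of $\Aut(B)$ is generated by two translations and one more element, so by Theorem~\ref{theorem:classical}(i) one can take $R=5$.
\end{proof}

\begin{remark}
One also recovers \cite[Theorem~1.6]{PS}, which says that $\Aut(X)$ is Jordan for every surface $X$. Theorem~\ref{theorem:main} leaves only the surfaces birational to $E\times\PP^1$. These are projective, so one can appeal to \cite{MZ}, as is done in \cite{PS}.
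\end{remark}

\end{document}
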